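\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lb}{\varLambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Div}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Determining modes for SQG: a short proof]{A short proof of the determining modes theorem for the surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov and Dai attached a time-dependent wavenumber to every weak solution of the forced surface quasi-geostrophic equation and proved that the modes below it are determining. We give a short, self-contained proof of their theorem for all orders of dissipation $0<\alpha<2$. The dyadic blocks of the difference of two solutions are trapped below an explicit barrier that depends neither on the data nor on the force. Convergence for large times and uniqueness of ancient solutions both follow from this one bound, with no De Giorgi iteration.

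\bigskip

CLASSIFICATION CODE: 35Q35, 37L30.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the determining modes theorem of Cheskidov and Dai \cite{CD}. It concerns the surface quasi-geostrophic (SQG) equation
\begin{equation}\label{QG}
\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\alpha\theta=f,\qquad u=R^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,
\end{equation}
posed on $\T^2=[0,L]^2$. Here $\Lambda=\sqrt{-\Delta}$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\nu>0$, and $0<\alpha<2$. The temperature $\theta$ and the force $f$ have zero mean. As in \cite{CD}, one may take $f\in L^s$ with $s>2/\alpha$, but we only use that the two solutions being compared have the same force.

The study of determining modes began with the work of Foias and Prodi \cite{FP} on the 2D Navier-Stokes equations, and the number of such modes was estimated in \cite{FMTT,JT}. For the subcritical SQG equation, $\alpha>1$, results with a fixed number of modes can be found in \cite{CD2,JMST}. The theorem of \cite{CD} is of a different kind. Its cutoff, like the dissipation wavenumber of Cheskidov and Shvydkoy \cite{CS}, is read off from the solution at each instant. For this reason it applies to arbitrary weak solutions, even in the supercritical range $\alpha<1$.

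To state it, let $\lambda_q=2^q/L$, and let $\theta_q$ denote the Littlewood-Paley blocks of $\theta$ (see Section~\ref{sec:pre}). The exponent $r$ is taken from an interval $\mathcal I_\alpha$, and the parameters are
\begin{align*}
\mathcal I_\alpha&=\big(\tfrac4\alpha-1,\infty\big), & l&=\tfrac{\alpha(r+1)}2, & c_{\alpha,r}&=\tfrac{c_0}{\alpha^2(r+1)^2}\big(1-2^{\frac2{r+1}-\frac2r}\big)^{l} &&(\alpha\le1),\\
\mathcal I_\alpha&=\big(\tfrac{2\alpha}{\alpha-1},\tfrac4{\alpha-1}\big), & l&=\tfrac{2\alpha}{\alpha-1}, & c_{\alpha,r}&=c_0(\alpha-1)^2\big(1-2^{\frac{\alpha-1}2-\frac2r}\big)^{l} &&(\alpha>1),
\end{align*}
where $c_0>0$ is a sufficiently small absolute constant. The determining wavenumber $\lb_{\theta,r}(t)$ is the least $\lambda_q$, $q\ge-1$, for which
\begin{equation}\label{wave}
\lambda_p^{1-\alpha+\frac2r}\|\theta_p(t)\|_r<c\nu\quad\text{for all }p>q,
\qquad
\sum_{p\le q}\lambda_p\|\theta_p(t)\|_\infty<c\nu\lambda_q^\alpha,
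\end{equation}
with the threshold $c=c_{\alpha,r}$. It equals $\infty$ if there is no such $q$. The symbol $\theta_{\le\lb}$ means $\sum_{q\le Q}\theta_q$ if $\lb=\lambda_Q$, and $\theta$ if $\lb=\infty$.

\begin{Theorem}\label{thm}
Let $\alpha\in(0,2)$ and $r\in\mathcal I_\alpha$. Given weak solutions $\theta^1,\theta^2$ of \eqref{QG}, put $\lb(t)=\max\{\lb_{\theta^1,r}(t),\lb_{\theta^2,r}(t)\}$ and consider the condition
\begin{equation}\label{agree}
\theta^1(t)_{\le\lb(t)}=\theta^2(t)_{\le\lb(t)}.
\end{equation}
If \eqref{agree} holds for every $t>0$, then
\[
\lim_{t\to\infty}\|\theta^1(t)-\theta^2(t)\|_{B^0_{l,l}}=0.
\]
If the solutions are defined for all $t\in\R$ and \eqref{agree} holds for every $t<T$, where $T\in(-\infty,\infty]$, then $\theta^1(t)=\theta^2(t)$ for every real $t\le T$.
\end{Theorem}

This is \cite[Theorem 1.1]{CD} with two hypotheses removed from the second part: the solutions need not be viscosity solutions, and they need not belong to $L^\infty(\R;L^2)$.

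The proof in \cite{CD}, the only earlier one known to us, has two stages. The first is an energy estimate in $B^0_{l,l}$ for $w=\theta^1-\theta^2$, in which two paraproduct expansions are split into twelve terms and summed over all shells. That estimate bounds $w(t)$ in terms of $w(t_0)$. In order to send $t_0\to-\infty$, the second stage bounds ancient solutions in $L^\infty$ by level set energy inequalities and De Giorgi iteration.

Our starting point is that \eqref{agree} already contains an a priori bound. At any time, each block $w_q$ either vanishes or lies above both wavenumbers, so that $\|w_q\|_r\le2c\nu\lambda_q^{\alpha-1-2/r}$. This bound does not decay in time, and for $\alpha>1$ it grows with $q$. It is nevertheless enough to run a first contact argument against a barrier that is infinite at the initial time. Only the block that reaches the barrier has to be examined, and this takes three short estimates. The outcome, Theorem~\ref{thm-bound}, does not involve $w(t_0)$, so the second stage is not needed. The upper bounds on the size of $\lb_{\theta,r}$ obtained in \cite{CD} are separate results, which we do not revisit.

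The tools are known. Trapping regions in frequency space were used for the Navier-Stokes equations by Mattingly and Sinai \cite{MS}, and first contact arguments with moduli of continuity were used for SQG in \cite{KNV,K}. The $L^r$ estimate of a single block through a transport commutator is standard \cite{BCD} and also underlies \cite{CD}. Lemma~\ref{le:diss} is a version of the generalized Bernstein inequality of Chen, Miao, and Zhang \cite{CMZ}; the proof we include is an infinitesimal form of an idea of Li \cite{Li}. Identity \eqref{null} is the polarized form of the commutator structure used by Resnick \cite{Re} and Marchand \cite{Ma} to construct weak solutions. The special structure of the nonlinearity has also been applied to uniqueness by Iwabuchi and Ueda \cite{IU}. What we add is the use of the above a priori bound together with the barrier \eqref{barrier}.

\section{Preliminaries}\label{sec:pre}

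\subsection{Notations}
The substitution $\theta(x,t)=\nu L^{1-\alpha}\Theta(x/L,\nu t/L^\alpha)$, with the corresponding rescaling of $f$, turns \eqref{QG} and \eqref{wave} into the same relations with $L=\nu=1$. Hence from now on
\[
L=\nu=1,\qquad \lambda_q=2^q,\qquad \mu:=\alpha(2-\alpha)\in(0,1].
\]
Constants hidden in $\lesssim$ depend only on fixed cutoff functions, and never on $\alpha$, $c_0$, or Lebesgue exponents. The norm of $L^s(\T^2)$ is $\|\cdot\|_s$, the conjugate exponent is $s'$, and $(g,h)=\int_{\T^2}g\cdot h\,dx$.

\subsection{Littlewood-Paley decomposition}
For $\sigma\in C_0^\infty(\R^2)$ and $\lambda>0$, let $\sigma(D/\lambda)$ multiply $e^{2\pi ik\cdot x}$ by $\sigma(k/\lambda)$. This operator is convolution over $\R^2$ with $\lambda^2\check\sigma(\lambda y)$, where $\check\sigma$ is the inverse Fourier transform of $\sigma$.

We use the same decomposition as \cite{CD}. Fix a smooth radial $\chi\ge0$ that equals $1$ for $|\xi|\le\frac34$ and $0$ for $|\xi|\ge1$, and set
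\[
g_{\le q}=\chi(D/\lambda_{q+1})g\quad(q\ge-1),\qquad g_q=\Delta_qg=g_{\le q}-g_{\le q-1}\quad(q\ge0).
\]
The remaining block $g_{-1}=g_{\le-1}$ is the mean of $g$, so it vanishes for solutions. The Besov norm is $\|g\|_{B^0_{l,l}}=(\sum_q\|g_q\|_l^l)^{1/l}$. We record three immediate facts.
\begin{itemize}
\item For $q\ge0$, the frequencies of $g_q$ lie in the shell $\frac34\lambda_q\le|k|\le2\lambda_q$.
\item The Fourier coefficients of $g$ agree with those of $\tilde g_n:=g_{n-1}+g_n+g_{n+1}$ for $\frac12\lambda_n\le|k|\le3\lambda_n$, and with those of $g_{\le q+3}$ for $|k|\le12\lambda_q$.
\item If $g_{\le Q}=0$, then $g_q=0$ for all $q\le Q$, since $g_{\le q}=(g_{\le Q})_{\le q}$ for $q<Q$.
\end{itemize}
Young's convolution inequality gives $\|g_q\|_s\lesssim\|g\|_s$ and the usual Bernstein inequalities (see \cite{BCD}): for $q\ge0$, $1\le s\le m\le\infty$, and $j=0,1,2$,
\begin{equation}\label{bern}
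\|\nabla^jg_q\|_m+\|\nabla^jR^\perp g_q\|_m\lesssim\lambda_q^{j+2(\frac1s-\frac1m)}\|g_q\|_s.
\end{equation}

\begin{Lemma}\label{le:diss}
There is an absolute constant $c_1>0$ with the following property. If $2\le r<\infty$, $q\ge0$, $g_q\ne0$, and $\eta=|g_q|^{r-2}g_q/\|g_q\|_r^{r-1}$, then
\[
(\Lambda^\alpha g_q,\eta)\ge c_1\mu\lambda_q^\alpha\|g_q\|_r.
\]
\end{Lemma}

\begin{proof}
Since $\|\eta\|_{r'}=1$ and $(g_q,\eta)=\|g_q\|_r$, H\"older's inequality shows that
\[
E(y):=\big(g_q-\tfrac12g_q(\cdot+y)-\tfrac12g_q(\cdot-y),\eta\big)\ge0,\qquad y\in\R^2.
\]
The kernel $h$ of $\chi(2D/\lambda_q)$ is even and satisfies $\int h=1$, $h*g_q=0$, and $|h(y)|\lesssim\lambda_q^2(1+\lambda_q|y|)^{-4}\le\lambda_q^{-\alpha}|y|^{-2-\alpha}$. Therefore
\[
\lambda_q^\alpha\|g_q\|_r=\lambda_q^\alpha\int_{\R^2}h(y)E(y)\,dy\lesssim\int_{\R^2}\frac{E(y)}{|y|^{2+\alpha}}\,dy=A\,(\Lambda^\alpha g_q,\eta).
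\]
The last equality holds mode by mode, because $\int_{\R^2}(1-\cos\xi\cdot y)|y|^{-2-\alpha}dy=A|\xi|^\alpha$ by scaling and rotation. Finally, $A\lesssim\int_0^\infty\min\{1,\rho^2\}\rho^{-1-\alpha}d\rho=2/\mu$.
\end{proof}

\subsection{Commutators}

\begin{Lemma}\label{le:comm}
Fix $\sigma\in C_0^\infty(\R^2)$. Let $v$ and $g$ be smooth and periodic, $\Div v=0$, and $\frac1s=\frac1m+\frac1r\le1$. Then, uniformly in $\lambda>0$,
\[
\|[\sigma(D/\lambda),v\cdot\nabla]g\|_s\lesssim\|\nabla v\|_m\|g\|_r.
\]
\end{Lemma}

\begin{proof}
With $K(y)=\lambda^2\check\sigma(\lambda y)$, the commutator at the point $x$ equals
\[
\int_{\R^2}\nabla K(y)\cdot\big(v(x-y)-v(x)\big)\,g(x-y)\,dy.
\]
Apply Minkowski's and H\"older's inequalities, noting that $\|v(\cdot-y)-v\|_m\le|y|\,\|\nabla v\|_m$ and that $\int|y||\nabla K|\,dy$ does not depend on $\lambda$.
\end{proof}

For $\theta,g\in L^2$ of zero mean and smooth $\zeta$, define the symmetrized nonlinearity
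\[
N(\theta,g,\zeta)=(gR^\perp\theta+\theta R^\perp g,\nabla\zeta).
\]
It is continuous in $\theta,g\in L^2$. If $v=\nabla^\perp\zeta$, then $R^\perp g\cdot\nabla\zeta=-v\cdot\nabla\Lambda^{-1}g$, and likewise for $\theta$. So for smooth $g$ an integration by parts gives
\begin{equation}\label{null}
N(\theta,g,\zeta)=-(g,v\cdot\nabla\Lambda^{-1}\theta)-(\theta,v\cdot\nabla\Lambda^{-1}g)=\big(\theta,[\Lambda^{-1},v\cdot\nabla]g\big).
\end{equation}

\section{Proof of the first part of Theorem \ref{thm}}

\begin{Definition}
A weak solution of \eqref{QG} on a time interval $J$ is a weakly continuous map $\theta:J\to L^2(\T^2)$ of zero mean that solves the equation in distributions, with $u\cdot\nabla\theta$ understood as $\Div(u\theta)$.
\end{Definition}

No energy inequality or further regularity is assumed. Both parts of Theorem~\ref{thm} come from the following bound. Its hypotheses on $r$ and $c$ are weaker than those of Theorem~\ref{thm}, as we check at the end of this section.

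\begin{Theorem}\label{thm-bound}
There is an absolute constant $c_0\in(0,1]$ such that the following holds. Let $\alpha\in(0,2)$, and define the wavenumbers by \eqref{wave} with any $r$ and $c$ satisfying
\begin{equation}\label{param}
2\le r<\infty,\qquad(\alpha-1)r\le4,\qquad0<c\le c_0\mu^2/r.
\end{equation}
If two weak solutions satisfy \eqref{agree} for all $t\in(t_0,T)$, then $w=\theta^1-\theta^2$ obeys
\begin{equation}\label{decay}
\|w_q(t)\|_r\le2\lambda_q^{-\frac1r}\big(e^{\kappa(t-t_0)}-1\big)^{-\gamma},\qquad q\ge0,\quad t\in(t_0,T),
\end{equation}
where $\gamma=\frac1\alpha(\frac12+\frac1r)$ and $\kappa=c_1\mu/(8\gamma)$.
\end{Theorem}

\begin{proof}
We may take $t_0=0$. Denote
\[
\theta=\tfrac12(\theta^1+\theta^2),\qquad a_q(t)=\|w_q(t)\|_r,\qquad\beta=\alpha-1-\tfrac2r.
\]
By \eqref{param}, $-2<\beta\le\frac{\alpha-1}2=\frac12-\frac{2-\alpha}2$.

\medskip
\noindent\emph{Step 1: consequences of the hypothesis.}
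Fix $t\in(0,T)$ and write $\lb(t)=\lambda_Q$, where $Q=\infty$ is allowed. For $q\le Q$ we have $w_q=0$, and for $q>Q$ we have $\|\theta^i_q\|_r\le c\lambda_q^\beta$, $i=1,2$. Since $2c\le1$, it follows that
\begin{equation}\label{apriori}
a_q(t)\le\lambda_q^\beta\qquad\text{for all }q\ge0,\ t\in(0,T).
\end{equation}
Moreover,
\begin{equation}\label{small}
\|\theta_q\|_r\le c\lambda_q^\beta
\quad\text{and}\quad
\sum_{j\le q+3}\lambda_j\|\theta_j\|_\infty\lesssim\frac c\alpha\lambda_q^\alpha
\qquad\text{for }q>Q.
\end{equation}
To see the second bound, treat each $\theta^i$ separately. By \eqref{wave}, the terms with $\lambda_j\le\lb_{\theta^i,r}$ add up to at most $c\lambda_q^\alpha$. By \eqref{wave} and \eqref{bern}, each of the other terms is $\lesssim c\lambda_j^\alpha$.

\medskip
\noindent\emph{Step 2: evolution of one block.}
A weak solution is locally bounded in time with values in $L^2$, so by the equation its Fourier coefficients are locally Lipschitz. Hence so is each $a_q$. Since $\theta^1R^\perp\theta^1-\theta^2R^\perp\theta^2=wR^\perp\theta+\theta R^\perp w$, at almost every time
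\[
(\partial_tw,\zeta)+(w,\Lambda^\alpha\zeta)=N(\theta,w,\zeta)
\]
for all trigonometric polynomials $\zeta$. Fix such a time and an index $q$ with $w_q\ne0$; in particular, $Q<q$. Let $\eta=|w_q|^{r-2}w_q/a_q^{r-1}$, so that $\|\eta\|_{r'}=1$ and $a_q'=(\partial_tw_q,\eta)$. Taking $\zeta=\eta_q$ and using Lemma~\ref{le:diss}, we obtain
\begin{equation}\label{block}
a_q'+c_1\mu\lambda_q^\alpha a_q\le\sum_{p>Q}N(\theta,w_p,\eta_q)=I_1+I_2+I_3,
\end{equation}
where $I_1$, $I_2$, $I_3$ collect the terms with $p\le q-3$, $|p-q|\le2$, and $p\ge q+3$.

The only frequencies $k$ of $\theta$ that contribute to $N(\theta,w_p,\eta_q)$ are sums of a vector in the $p$th shell and a vector in the $q$th shell. If $|p-q|\le2$, they satisfy $|k|\le10\lambda_q$, and $\theta$ can be replaced by $\theta_{\le q+3}$. If $|p-q|\ge3$ and $n=\max\{p,q\}$, they satisfy $\frac12\lambda_n\le|k|\le3\lambda_n$, and $\theta$ can be replaced by $\tilde\theta_n$. In that case $n-1>Q$, so \eqref{small} and \eqref{bern} give
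\[
\|\tilde\theta_n\|_r+\|R^\perp\tilde\theta_n\|_r\lesssim c\lambda_n^\beta.
\]

For $I_1$, H\"older's inequality and \eqref{bern} suffice:
\begin{equation}\label{I1}
|I_1|\lesssim c\lambda_q^\beta\|\nabla\eta_q\|_{r'}\sum_{p\le q-3}\big(\|w_p\|_\infty+\|R^\perp w_p\|_\infty\big)
\lesssim c\lambda_q^\alpha\sum_{p\le q-3}\lambda_{p-q}^{\frac2r}a_p.
\end{equation}

For $I_2$, let $g=\sum_{|p-q|\le2}w_p$ and $U=R^\perp\theta_{\le q+3}$. Then $\Delta_qg=w_q$, and $(U\cdot\nabla w_q,\eta)=0$ because $\Div U=0$. Integrating by parts, we find
\[
I_2=-\big([\Delta_q,U\cdot\nabla]g,\eta\big)-\big(R^\perp g\cdot\nabla\theta_{\le q+3},\eta_q\big).
\]
Thus Lemma~\ref{le:comm}, \eqref{bern}, and \eqref{small} yield
\begin{equation}\label{I2}
|I_2|\lesssim\big(\|\nabla U\|_\infty+\|\nabla\theta_{\le q+3}\|_\infty\big)\sum_{|p-q|\le2}a_p
\lesssim\frac c\alpha\lambda_q^\alpha\sum_{|p-q|\le2}a_p.
\end{equation}

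For $I_3$, we apply \eqref{null} to $N(\tilde\theta_p,w_p,\eta_q)$, with $v=\nabla^\perp\eta_q$. Both $w_p$ and $v\cdot\nabla w_p$ have frequencies in $\frac12\lambda_p\le|k|\le3\lambda_p$. There $\Lambda^{-1}$ coincides with $\lambda_p^{-1}\sigma(D/\lambda_p)$, where $\sigma\in C_0^\infty(\R^2)$ is a fixed function equal to $(2\pi|\xi|)^{-1}$ for $\frac12\le|\xi|\le3$. Let $\frac1m=1-\frac2r$, so that $\|\nabla v\|_m\lesssim\lambda_q^{2+2/r}\|\eta\|_{r'}$ by \eqref{bern}. Lemma~\ref{le:comm} with $s=r'$ gives
\begin{equation}\label{I3}
|I_3|\lesssim\sum_{p\ge q+3}\|\tilde\theta_p\|_r\,\lambda_p^{-1}\lambda_q^{2+\frac2r}a_p
\lesssim c\lambda_q^\alpha\sum_{p\ge q+3}\lambda_{p-q}^{\beta-1}a_p.
\end{equation}

Let us call the block $q$ \emph{dominant} at a given time if
\[
a_q>0\qquad\text{and}\qquad a_p\le2\max\big\{\lambda_{p-q}^{-1/r},\lambda_{p-q}^{1/2}\big\}\,a_q\quad\text{for all }p\ge0.
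\]
For a dominant block, the sums in \eqref{I1} and \eqref{I3} are controlled by geometric series with ratios $2^{-1/r}$ and $2^{\beta-1/2}\le2^{-(2-\alpha)/2}$. Hence, by \eqref{param},
\[
|I_1|+|I_2|+|I_3|\lesssim c\Big(r+\frac1\alpha+\frac1{2-\alpha}\Big)\lambda_q^\alpha a_q\le\frac{2cr}\mu\lambda_q^\alpha a_q\le2c_0\mu\lambda_q^\alpha a_q.
\]
We fix the absolute constant $c_0$ so small that the left side is at most $\frac12c_1\mu\lambda_q^\alpha a_q$. Then \eqref{block} shows that
\begin{equation}\label{damp}
a_q'\le-\tfrac12c_1\mu\lambda_q^\alpha a_q\qquad\text{at almost every time when $q$ is dominant.}
\end{equation}

\medskip
\noindent\emph{Step 3: the barrier.}
For $\delta>0$ and $\tau(t)=e^{\kappa t}-1$, define
\begin{equation}\label{barrier}
b_q(t)=\delta\lambda_q^{\frac12}+\lambda_q^{-\frac1r}\tau^{-\gamma}=\lambda_q^{\frac12}\big(\delta+(\lambda_q^\alpha\tau)^{-\gamma}\big).
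\end{equation}
We claim that $a_q<2b_q$ on $(0,T)$ for every $q\ge0$. Letting $\delta\to0$ then gives \eqref{decay}.

By \eqref{apriori} and $\beta<\frac12$,
\begin{equation}\label{contact}
a_q(t)\ge b_q(t)\qquad\Longrightarrow\qquad\lambda_q^{\frac12-\beta}\le\delta^{-1}\quad\text{and}\quad\lambda_q^\alpha\tau(t)\ge1.
\end{equation}
So the claim can fail only for finitely many $q$, and only at times bounded away from zero. If it fails, there is therefore a first time $t_*\in(0,T)$ at which $a_q(t_*)\ge2b_q(t_*)$ for some $q$. By continuity, there is an interval $[t_1,t_*)$ with $0<t_1<t_*$ on which
\[
a_q>b_q\qquad\text{and}\qquad a_p<2b_p\quad\text{for all }p\ge0.
\]
Since $b_p\le\max\{\lambda_{p-q}^{-1/r},\lambda_{p-q}^{1/2}\}\,b_q$, the block $q$ is dominant throughout this interval. Using \eqref{contact}, $\lambda_q\ge1$, the choice of $\kappa$, and \eqref{damp}, we get almost everywhere on it
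\[
-2b_q'\le2\gamma\kappa\Big(1+\frac1\tau\Big)b_q\le4\gamma\kappa\lambda_q^\alpha b_q\le\tfrac12c_1\mu\lambda_q^\alpha a_q\le-a_q'.
\]
Thus the Lipschitz function $a_q-2b_q$ is nonincreasing on $[t_1,t_*]$. But it is negative at $t_1$ and nonnegative at $t_*$, a contradiction.
\end{proof}

To deduce the first part of Theorem~\ref{thm}, let $r\in\mathcal I_\alpha$. Directly from the definitions, $2<l<r$ and $(\alpha-1)r<4$. To bound $c_{\alpha,r}$ we use that $(1-2^{-x})^l\le x^2$ for $x>0$. If $\alpha\le1$, then $x=\frac2r-\frac2{r+1}$ lies in $(0,\frac\alpha{2r})$ and $\alpha(r+1)>4$, so
\[
c_{\alpha,r}\le c_0x^2\le c_0\alpha^2/r\le c_0\mu^2/r.
\]
If $\alpha>1$, then $x=\frac2r-\frac{\alpha-1}2$ satisfies $0<x<\frac{(\alpha-1)(2-\alpha)}{2\alpha}<\frac{2-\alpha}2$, and $(\alpha-1)^2<\frac4r$, so
\[
c_{\alpha,r}\le c_0(\alpha-1)^2x^2\le c_0(2-\alpha)^2/r\le c_0\mu^2/r.
\]
Hence \eqref{param} holds with $c=c_{\alpha,r}$. Applying \eqref{decay} on $(0,\infty)$, we conclude that
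\[
\|w(t)\|_{B^0_{l,l}}\le\sum_{q\ge0}\|w_q(t)\|_r\lesssim r\,(e^{\kappa t}-1)^{-\gamma}\to0\qquad\text{as }t\to\infty.
\]
This proves the first part. \qed

\section{Proof of the second part of Theorem \ref{thm}}

Fix $t<T$ and $q\ge0$. Estimate \eqref{decay} holds for every $t_0<t$, and its right side tends to zero as $t_0\to-\infty$. So every block of $w(t)$ vanishes, that is, $\theta^1(t)=\theta^2(t)$. If $T$ is finite, weak continuity extends the equality to $t=T$. \qed

\end{document}
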